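\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CS}{\mathcal{CS}}
\newcommand{\s}{\sigma}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Id}{Id}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{corollary}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{example}[theo]{Example}
\newtheorem{rem}[theo]{Remark}

\begin{document}

\title[Smooth cones and uniformization]{Smooth cones, curvature, and varieties uniformized by a bounded symmetric domain without ball factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Catanese and Di Scala gave a criterion for uniformization by a bounded symmetric domain without ball factors, in terms of a cone attached to a holomorphic endomorphism of $T\otimes T^\vee$. We give a short proof which needs neither the Berger--Simons theorem nor a description of the invariant endomorphisms. It rests on a formula expressing the curvature of a K\"ahler--Einstein metric through a smooth holonomy invariant cone. The necessity part of the criterion has to be corrected: its smoothness condition can be met exactly when every factor is a disk or has rank two. Under a weaker condition we obtain the equivalence, and recover the domain, in all ranks.
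\end{abstract}

\maketitle

\section{Introduction}

One would like to decide, from holomorphic data on a compact complex manifold $X$, whether its universal covering $\tilde X$ is a bounded symmetric domain. The canonical divisor $K_X$ must then be ample, and by a theorem of Borel \cite{Bo63} every bounded symmetric domain does occur.

For $K_X$ ample, the case of the ball was settled by Yau \cite{Yau77}. Polydisks and tube domains were treated by Catanese and Franciosi \cite{CaFr09} and by Catanese and Di Scala \cite{CaDS13}. In \cite{CaDS14} the latter authors turned to domains without \emph{ball factors}, meaning irreducible factors which are balls of dimension at least two. Given $\s\in H^0(\End(T_X\otimes T_X^\vee))$, a point $p\in X$ and $T=T_{X,p}$, they consider the first Mok characteristic cone
$$\CS=\{t\in T\mid \s_p(t\otimes\xi)=0\ \text{ for some }\ \xi\in T^\vee\setminus\{0\}\},$$
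and the following condition on it.

\begin{itemize}
\item[(S)] $\CS\neq T$, and there is a splitting $T=T'_1\oplus\dots\oplus T'_m$, with projections $\pi_j$, such that the irreducible components of $\CS$ are $\pi_1^{-1}(C_1),\dots,\pi_m^{-1}(C_m)$. Here $C_j\subset T'_j$ is the cone over a smooth non-degenerate projective variety, or else $C_j=0$ and $\dim T'_j=1$.
\end{itemize}

Their main theorem \cite[Theorem 1.2]{CaDS14} makes three assertions about a manifold $X$ with $K_X$ ample.
\begin{itemize}
\item[(I)] If (S) holds for some $\s$ and $p$, then $\tilde X$ is a bounded symmetric domain without ball factors.
\item[(II)] In that case the pairs $(\dim C_j,\dim T'_j)$ determine $\tilde X$.
\item[(III)] If $\tilde X$ is a bounded symmetric domain without ball factors, then (S) holds for some $\s$ and $p$.
\end{itemize}

We shall prove (I) and (II) exactly as stated. We cannot do the same for (III), because it is false.

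\begin{example}\label{ex}
Let $X$ be a compact quotient of the domain $I_{3,3}$ and let $\s$ be arbitrary. Then $T$ is the space of $3\times3$ matrices. Since $\s$ is parallel (see Section \ref{hol}), $\ker\s_p$ and $\CS$ are invariant under the complexified holonomy group, which acts by $x\mapsto axb$ with $a,b\in GL_3(\CC)$.

Suppose that $\CS\neq0$. Then $\ker\s_p$ contains a tensor of rank one. By Borel's fixed point theorem (Lemma \ref{borel}) it contains the product $E_{11}\otimes E_{33}^\vee$ of the highest weight vectors. Permuting rows and columns, we see that it contains $E_{22}\otimes E_{33}^\vee$ too, so $E_{11}+E_{22}\in\CS$.

Hence $\CS$ is $0$, or $T$, or the irreducible cubic $\{\det=0\}$, which is singular at the matrices of rank one. None of these satisfies (S).
\end{example}

The remedy is to ask for less than smoothness. The \emph{vertex} of a cone $Z$ is the linear subspace $\{u\mid u+Z\subset Z\}$.

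\begin{theo}\label{main}
Let $X$ be a compact complex manifold with $K_X$ ample. Then $\tilde X$ is a bounded symmetric domain without ball factors if and only if there are $\s\in H^0(\End(T_X\otimes T_X^\vee))$ and $p\in X$ such that
\begin{itemize}
\item[(a)] every irreducible component of $\CS$ is a hyperplane or spans $T$;
\item[(b)] the vertex of $\CS$ is zero.
\end{itemize}
Moreover, the linear isomorphism class of $\CS\subset T$ determines $\tilde X$.
\end{theo}

Condition (S) implies (a) by its very form, and it implies (b) by Lemma \ref{vertex}. So Theorem \ref{main} contains (I), and it gives a correct version of (III) in all ranks. The second theorem contains (II) and says exactly when the original (III) holds.

\begin{theo}\label{smooth}
Let $X$ be a compact complex manifold with $K_X$ ample. Then {\rm(S)} holds for some $\s$ and $p$ if and only if $\tilde X$ is a bounded symmetric domain whose irreducible factors are disks or have rank two. Moreover, whenever {\rm(S)} holds, the pairs $(\dim C_j,\dim T'_j)$ determine $\tilde X$.
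\end{theo}

The proof in \cite{CaDS14} obtains local symmetry from the theorem of Berger and Simons \cite{Be55,Si62}. So do the extensions to klt varieties by Graf and Patel \cite{GP25} and to orbifolds by Catanese and Franciosi \cite{CaFr26}, which keep condition (S). That proof also needs a block decomposition of $\s$, Mok's description of the orbits \cite{Mok02}, and a result on normal holonomy \cite{CoDS09}. We use none of these. The strategy is as follows.

\begin{enumerate}
\item As in \cite{CaDS14}, the cone $\CS$ is invariant under the holonomy of the K\"ahler--Einstein metric.
\item Slicing $\CS$ and passing to singular loci gives a smooth invariant cone $C$ in each de Rham factor of dimension at least two.
\item The Bianchi identity and the Einstein equation force
$$R(v,\bar v)=-\frac{P_v+Q_v}{\dim C+1}\qquad(v\in C,\ |v|=1),$$
where $P_v$ and $Q_v$ are the orthogonal projections onto $\CC v$ and $T_vC$.
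\item The cone and the metric therefore determine the curvature. Both are parallel, hence so is the curvature.
\end{enumerate}

The structure theory of symmetric domains plays no part in this argument. The converse and Theorem \ref{smooth} use the classical normal form of a tangent vector, and (II) uses Cartan's list in rank two.

Several ideas are borrowed. Taking the curvature as $\s$ in the converse comes from \cite{KO81} and \cite{CaDS14}. Deducing symmetry from the scarcity of curvature tensors with values in the holonomy algebra is the method of \cite{Be55,Si62}. The identities for $v\circ v$ and $v\circ w$ in Proposition \ref{key} are those found by Hwang and Mok \cite{HM05} for prolongations of a smooth cone, and we reprove them. For a space already known to be symmetric, the formula in (3) is the familiar eigenspace decomposition at a characteristic vector \cite{Mok89}. The point here is that it holds before symmetry is known.

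\section{Algebraic curvature tensors tangent to a smooth cone}

A \emph{cone} is a non-empty closed algebraic subset of a complex vector space $V$ which is stable under scalars. We call a cone $C$ \emph{regular} if it is irreducible, smooth away from $0$, spans $V$, and is different from $V$.

Let $V$ carry a Hermitian product, linear in the first variable, and write $\bar y=\langle\,\cdot\,,y\rangle\in V^\vee$.

\begin{defin}
An \emph{Einstein curvature tensor} on $V$ is a bilinear map $R\colon V\times V^\vee\to\End(V)$ such that
$$R(x,\xi)z=R(z,\xi)x,\qquad R(x,\bar y)^*=R(y,\bar x),\qquad \tr R(x,\xi)=-\xi(x).$$
It is \emph{tangent} to a regular cone $C$ if $R(x,\xi)v\in T_vC$ for all $x$, $\xi$ and all $v\in C\setminus\{0\}$.
\end{defin}

\begin{prop}\label{key}
Let $R$ be an Einstein curvature tensor tangent to a regular cone $C$ of dimension $d$. Then:
\begin{enumerate}
\item $R(v,\xi)v=-\frac{2}{d+1}\,\xi(v)\,v$ for all $v\in C$ and $\xi\in V^\vee$;
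\item $R(v,\bar v)=-\frac1{d+1}(P_v+Q_v)$ for every unit vector $v\in C$;
\item no other Einstein curvature tensor on $V$ is tangent to $C$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix $\xi$ and put $x\circ z=R(x,\xi)z$. This product is commutative, and for each $x$ the vector field $v\mapsto x\circ v$ is tangent to $C\setminus\{0\}$. Its Lie bracket with a local holomorphic vector field $Y$ on $C\setminus\{0\}$ is again tangent. Writing $\partial$ for the directional derivative of a $V$-valued function, we get
$$\partial_{x\circ v}Y-x\circ Y(v)\in T_vC .$$
At a given point $v$ take $x=v$. Since $v\circ Y(v)=Y(v)\circ v\in T_vC$, we find $\partial_{v\circ v}Y\in T_vC$ for all $Y$. This says that the differential of the Gauss map $v\mapsto T_vC$ kills $v\circ v$. At a general point its kernel is $\CC v$ (Lemma \ref{gauss}). By continuity,
$$v\circ v=\mu(v)\,v$$
on all of $C\setminus\{0\}$, for a holomorphic function $\mu$. Differentiating in the direction $w\in T_vC$ gives
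$$2\,v\circ w=\mu(v)\,w+d\mu(w)\,v .$$
Also $v\circ x=x\circ v\in T_vC$ for every $x\in V$. So $R(v,\xi)$ preserves the flag $\CC v\subset T_vC\subset V$, and it acts on the three successive quotients by the scalars $\mu(v)$, $\mu(v)/2$ and $0$. Taking the trace, we obtain $-\xi(v)=\mu(v)(d+1)/2$, which is (1).

The operator $R(v,\bar v)$ is self-adjoint, so it preserves the orthogonal splitting of this flag. This gives (2).

By (2), the difference $D$ of two such tensors satisfies $D(v,\bar v)=0$ on $C$. On a connected chart $U$ of $C\setminus\{0\}$, the function $D(v,\bar w)$ is holomorphic in $v$, antiholomorphic in $w$, and zero on the diagonal. Hence it is zero on $U\times U$. As $C$ is irreducible, $U$ spans $V$, and so $D=0$.
\end{proof}

We say that $x$ and $y$ are \emph{strongly orthogonal} if $R(x,\bar y)=0$. This relation is symmetric, and taking the trace shows that it implies orthogonality. A nonzero vector has \emph{rank one} if it is not the sum of two nonzero strongly orthogonal vectors.

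\begin{corollary}\label{rankone}
In the situation of Proposition \ref{key}, every nonzero $v\in C$ has rank one.
\end{corollary}

\begin{proof}
Let $v=u+w$ with $u,w$ strongly orthogonal. Then $R(v,\bar u)v=R(u,\bar u)u$, and $\langle R(u,\bar u)u,w\rangle=\langle u,R(w,\bar u)u\rangle=0$. On the other hand, (1) gives $\langle R(v,\bar u)v,w\rangle=-\frac2{d+1}|u|^2|w|^2$. So $u=0$ or $w=0$.
\end{proof}

\section{Holonomy invariant cones}\label{hol}

From now on $K_X$ is ample. We first list the classical results that we use.

\begin{itemize}
\item[(H1)] $X$ has a unique K\"ahler metric $g$ with $\mathrm{Ric}=-g$ \cite{Au78,Yau78}. Every holomorphic section of $\End(T_X\otimes T_X^\vee)$ is parallel for it \cite{Ko80}.
\item[(H2)] By de Rham's theorem \cite{KN}, $\tilde X=X_1\times\dots\times X_k$ with complete, simply connected K\"ahler--Einstein factors, none of them flat. Accordingly $T=T_1\oplus\dots\oplus T_k$, and the restricted holonomy group is the compact connected group $H=H_1\times\dots\times H_k$. The group $H_i$ acts irreducibly on $T_i$ and trivially on the other summands.
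\item[(H3)] The curvature of $X_i$ at any point, carried to the base point by parallel transport along any path, is an Einstein curvature tensor on $T_i$ with values in $\mathrm{Lie}(H_i)\otimes\CC$ \cite{KN}.
\item[(H4)] If $X_i$ has parallel curvature, it is an irreducible bounded symmetric domain with a multiple of its Bergman metric, and $H_i$ is its connected isotropy group. This domain is determined by the Hermitian space $T_i$ with its curvature tensor (Cartan and Harish-Chandra, see \cite{He78}). The irreducible domains of rank one are the balls, and for these $H_i=U(T_i)$.
\end{itemize}

By (H1), $H$ preserves $\ker\s_p$ and the cone $\CS$. Being connected, it preserves each irreducible component of $\CS$.

For an orthonormal basis $(f_a)$ of $T_i$, the Einstein equation reads $\sum_aR(f_a,\bar f_a)=-\Id_{T_i}$. By (H3), $H_i$ therefore contains the scalars of modulus one. It follows that every non-empty $H_i$-invariant closed algebraic subset of $T_i$ is a cone, and that every $H$-invariant subspace of $T$ is a sum of some of the $T_i$.

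\begin{prop}\label{symm}
Suppose that $H_i$ preserves a cone $S\subset T_i$ other than $0$ and $T_i$. Then $S$ contains a regular cone $C$ which is invariant under every connected linear Lie group preserving $S$. Moreover $X_i$ is a bounded symmetric domain of rank at least two.
\end{prop}

\begin{proof}
Take an irreducible component of $S$. If it is singular away from $0$, replace $S$ by the singular locus of this component and repeat. We end with a nonzero irreducible cone $C$, smooth away from $0$, which has the required invariance. Its span is $H_i$-invariant, hence equal to $T_i$. So $C$ is regular.

All the transported curvature tensors in (H3) are tangent to $C$, so they coincide by Proposition \ref{key}(3). Thus the curvature of $X_i$ is parallel, and (H4) applies. The rank is not one, because $U(T_i)$ does not preserve $C$.
\end{proof}

For the converse statements we need the normal form of a tangent vector, which for matrices is the singular value decomposition. Let $X_i$ be an irreducible bounded symmetric domain of rank $r$. Its Jordan triple product is a positive multiple of $-R(x,\bar y)z$, and the vectors of rank one are the nonzero multiples of the primitive tripotents. A \emph{frame} is a maximal ordered family of pairwise strongly orthogonal unit vectors of rank one in $T_i$. By \cite[\S\S3 and 5]{Lo77}:

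\begin{itemize}
\item[(F1)] Every frame has $r$ elements, and $H_i$ acts transitively on the frames.
\item[(F2)] Every vector can be written as $a_1e_1+\dots+a_re_r$ for some frame $(e_1,\dots,e_r)$. It is strongly orthogonal to a nonzero vector if and only if $a_1\cdots a_r=0$.
\end{itemize}

\section{Proof of Theorem \ref{main}}\label{proofmain}

\subsection*{Sufficiency}
A factor $X_i$ of dimension one has constant negative curvature, so it is a disk. Let $\dim T_i\ge2$, and write $t=t_i+t'$ with $t_i\in T_i$ and $t'$ in the sum of the other summands.

By (b), some component $Z$ of $\CS$ satisfies $Z+T_i\not\subset Z$. By (a), $Z$ is not contained in the subspace $\{t_i=0\}$, which has codimension at least two. So the points with $t_i\ne0$ are dense in $Z$, and one of them must satisfy $t+T_i\not\subset Z$. For this point, the slice
$$S=\{x\in T_i\mid x+t'\in Z\}$$
is an $H_i$-invariant cone other than $0$ and $T_i$. By Proposition \ref{symm}, $X_i$ is a bounded symmetric domain and is not a ball.

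\subsection*{Necessity}
Let $\tilde X$ be a bounded symmetric domain without ball factors. Then $g$ lifts to a multiple of the Bergman metric, so its curvature $R$ is parallel. Hence $\s(t\otimes\xi)=R(t,\xi)\in\End(T_X)=T_X\otimes T_X^\vee$ defines a holomorphic tensor. Since $R(t,\xi)=\bigoplus_iR(t_i,\xi_i)$, we have
\begin{equation}\label{cone}
\CS=\bigcup_i\,\{t\in T\mid t_i\in Z_i\},
\end{equation}
where $Z_i$ is the cone of the vectors of $T_i$ which are strongly orthogonal to a nonzero vector of $T_i$.

By (F2), $Z_i\neq T_i$. The vertex of $Z_i$ is an invariant subspace contained in $Z_i$, hence zero, and Lemma \ref{vertex} gives (b). A disk has $Z_i=0$ and contributes a hyperplane to $\CS$. Any other factor has rank at least two, so $Z_i\ne0$ by (F2). Each component of $Z_i$ then spans a nonzero invariant subspace, which must be $T_i$. This gives (a).

\subsection*{Recovering the domain}
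Assume (a) and (b), and let $A\supset H$ be the identity component of the group of linear automorphisms of $\CS$. We claim that $A$ preserves each $T_i$.

The blocks $\Hom(T_j,T_i)$ with $i\ne j$ are irreducible $H$-modules, on which the scalars of the various factors act by distinct nontrivial characters. If the claim fails, $\mathrm{Lie}(A)$ therefore contains one of these blocks. Then every component $Z$ of $\CS$ is stable under the maps $t\mapsto t+\varphi(t_j)$, $\varphi\in\Hom(T_j,T_i)$. Either $t_j\ne0$ on a dense subset of $Z$, or $Z=\{t_j=0\}$ by (a). In both cases $Z+T_i\subset Z$, contradicting (b). This proves the claim.

The $T_i$ are thus the minimal nonzero $A$-invariant subspaces. If a second manifold yields the same cone in $T$, it yields the same summands $T_i$, with holonomy groups $L_i$, say. For $\dim T_i=1$ both factors are disks. For $\dim T_i\geq2$, both $H_i$ and $L_i$ preserve the slice $S$ above, hence the regular cone $C$ of Proposition \ref{symm}.

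In a connected Lie group every compact subgroup is conjugate into a fixed maximal compact subgroup \cite{Iw49}. After changing the identification of the two spaces $T_i$ by a linear automorphism of $C$, we may therefore assume that $H_i$ and $L_i$ lie in a common compact group. By Schur's lemma the two Hermitian products are then proportional, and after a homothety they are equal. By Proposition \ref{key}(3) the two curvature tensors agree, and by (H4) the two factors are isomorphic. \qed

\section{Proof of Theorem \ref{smooth}}

Assume (S). By Theorem \ref{main}, $\tilde X$ is a bounded symmetric domain without ball factors.

\subsection*{The summands $T'_j$ are the de Rham summands}
The group $H$ preserves each $\pi_j^{-1}(C_j)$, hence also its vertex, which is $\ker\pi_j$ by Lemma \ref{vertex}. So it preserves $T'_j=\bigcap_{a\ne j}\ker\pi_a$ and $C_j$. In particular $T'_j$ is a sum of some of the $T_i$.

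If $\dim T'_j\ge2$, the curvature restricted to $T'_j$ is tangent to the regular cone $C_j$. By Corollary \ref{rankone} the nonzero vectors of $C_j$ have rank one, so each of them lies in a single $T_i$. As $C_j$ is irreducible and spans $T'_j$, we may renumber so that $T'_j=T_j$ for all $j$. By (F1), when $\dim T_j\ge2$ the set $C_j\setminus\{0\}$ consists of all the vectors of rank one in $T_j$.

\subsection*{No factor has rank three or more}
We follow Example \ref{ex}. Suppose that $X_j$ has rank at least three. Put $V=T_j$, $U=\bigoplus_{a\ne j}T_a$ and $W=\ker\s_p$. As a representation of $H_j$,
$$T\otimes T^\vee=\mathfrak{sl}(V)\oplus(V\otimes U^\vee)\oplus(U\otimes V^\vee)\oplus\big(\CC\Id_V\oplus\End(U)\big).$$
The scalars act on these four summands with weights $0,1,-1,0$. The last summand is fixed by $H_j$, while the first has no nonzero fixed vector. So no two of them share an irreducible constituent, and $W$ contains the four components of each of its elements.

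Choose $u\in U$ with $u_a\notin C_a$ for all $a\neq j$. For $x\in V$ we then have
\begin{equation}\label{slice}
x+u\in\CS\iff x\in C_j .
\end{equation}
Take a nonzero $v\in C_j$ and a nonzero $\eta+\zeta\in V^\vee\oplus U^\vee$ such that $(v+u)\otimes(\eta+\zeta)\in W$. Then $W$ contains $v\otimes\zeta$, $u\otimes\eta$ and the traceless part of $v\otimes\eta$. As $V$ is irreducible, $V\otimes\zeta\subset W$. If $\eta$ were zero we would get $V+u\subset\CS$, against \eqref{slice}. So $\eta\ne0$, and therefore $u\otimes V^\vee\subset W$.

Now consider two subsets of $\PP(V)\times\PP(V^\vee)$. The first consists of the pairs $([x],[\theta])$ such that the traceless part of $x\otimes\theta$ lies in $W$. The second consists of the pairs $([e],[\bar f])$ with $e,f\in C_j$ and $R(e,\bar f)=0$. Both are non-empty, closed algebraic and $H_j$-invariant, so they meet by Lemma \ref{borel}. The second is a single orbit by (F1), so it is contained in the first.

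For a frame $(e_1,e_2,e_3,\dots)$, the traceless tensors $e_1\otimes\bar e_3$ and $e_2\otimes\bar e_3$ thus lie in $W$. Hence $(e_1+e_2+u)\otimes\bar e_3\in W$, and $e_1+e_2\in C_j$ by \eqref{slice}. This is absurd, since $e_1+e_2$ does not have rank one.

\subsection*{The converse}
Suppose that every factor is a disk or has rank two, and take for $\s$ the curvature, so that $\CS$ is given by \eqref{cone}. For a disk $Z_i=0$. In rank two, (F1) and (F2) show that $\PP(Z_i)$ is a single orbit of the connected group $H_i$, hence smooth and irreducible. We saw in Section \ref{proofmain} that $Z_i$ spans $T_i$ and differs from it. So (S) holds.

\subsection*{The pairs of dimensions}
The disk has the pair $(0,1)$. The irreducible domains of rank two and their varieties of rank one vectors are the following (see \cite{He78} and \cite[Appendix III]{Mok89}).

\begin{center}
\begin{tabular}{|l|l|c|}
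\hline
$X_j$ & $\PP(C_j)$ & $(\dim C_j,\dim T_j)$\\
\hline
$I_{2,q}$, $q\ge3$ & $\PP^1\times\PP^{q-1}$ & $(q+1,\,2q)$\\
$II_5$ & $\mathrm{Gr}(2,5)$ & $(7,\,10)$\\
$IV_n$, $n\ge3$ & quadric & $(n-1,\,n)$\\
$V$ & spinor tenfold & $(11,\,16)$\\
\hline
\end{tabular}
\end{center}

Only the third row has codimension one, and the first row gives $(6,10)$ and $(9,16)$ in dimensions $10$ and $16$. So all the pairs are distinct. \qed

\begin{rem}
In arbitrary rank two dimensions are not enough, which is why Theorem \ref{main} uses the cone itself. For $I_{3,3}$ and for $IV_9$, the cone \eqref{cone} is an irreducible hypersurface in $\CC^9$. Using the cone of rank one vectors instead does not help. Both $I_{3,15}$ and $II_{10}$ then give the pair $(17,45)$, contrary to the injectivity asserted at the end of \cite[Section 4]{CaDS14}.
\end{rem}

\section{Elementary lemmas}

The first lemma is the finiteness of the Gauss map, due to Zak \cite{Za93}. The generic form, which is all we use, is in \cite{GH79}. We include a proof.

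\begin{lemma}\label{gauss}
Let $C\subset V$ be a regular cone. The Gauss map $[v]\mapsto T_vC$ on $\PP(C)$ has finite fibres, so it is an immersion at a general point.
\end{lemma}

\begin{proof}
Otherwise $T_vC$ is a fixed subspace $\Lambda$ for all $[v]$ in some irreducible projective curve $B$. Write $V=\Lambda\oplus N$. Each such $v$ lies in $\Lambda$, and near $v$ the cone is the graph of a holomorphic germ $f_v\colon(\Lambda,v)\to N$ with $f_v(v)=0$ and $Df_v(v)=0$.

For $l\ge2$ the derivative $D^lf_v(v)$ depends holomorphically on $v$, and it is homogeneous of degree $1-l$ because $C$ is a cone. Its entries are thus sections of the negative line bundle $\mathcal O_B(1-l)$, and they vanish. So $f_v=0$, whence $C=\Lambda$. But a regular cone is not linear.
\end{proof}

\begin{lemma}\label{vertex}
A regular cone has vertex zero. If $T=\bigoplus_j V_j$ and $Z_j\subsetneq V_j$ are cones with vertex zero, then $Z=\bigcup_j\{t\mid t_j\in Z_j\}$ has vertex zero.
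\end{lemma}

\begin{proof}
If $u\ne0$ lies in the vertex of a regular cone, translation by $u$ identifies the germ of the cone at $0$ with its smooth germ at $u$. A cone which is smooth at $0$ is linear, a contradiction.

Next let $u$ lie in the vertex of $Z$, and let $z\in Z_j$. Choose $t$ with $t_j=z$ and $t_a+u_a\notin Z_a$ for all $a\ne j$. Then $t+u\in Z$ forces $z+u_j\in Z_j$. So $u_j$ lies in the vertex of $Z_j$, and $u_j=0$.
\end{proof}

\begin{lemma}\label{borel}
Let a connected Lie group act irreducibly on $V$. Every non-empty invariant closed algebraic subset of $\PP(V)\times\PP(V^\vee)$ contains the pair of highest weight lines. In particular, any two such subsets meet.
\end{lemma}

\begin{proof}
The Zariski closure of the group in $GL(V)$ is connected and reductive, and it preserves the subset. Fix a Borel subgroup of it. By Borel's fixed point theorem \cite{Bo91} this subgroup fixes a point of the subset. Its only fixed lines in $V$ and in $V^\vee$ are the highest weight lines.
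\end{proof}

\end{document}
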